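\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gd}{\Gamma^{\downarrow}}
\newcommand{\Gu}{\Gamma^{\uparrow}}

\begin{document}

\title{FLUCTUATION CONTRIBUTION TO THE LONG-RANGE EXCITATION OF PLASMONS IN METAL CLUSTERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the fluctuation contribution to the Coulomb excitation of a plasmon doorway embedded in a regular or chaotic background, to all orders in the projectile charge and for any number of plasmons. For a statistically uniform background we prove that the Breit--Wigner equations give the exact average elastic amplitude at every level spacing $s$, and hence an upper bound on the average excitation cross section. The corrections of order $s$ to the excitation probabilities and to the loss spectrum are obtained explicitly, with an error $O(s^{3/2}\ln(1/s))$, and the fluctuations are shown to be asymptotically Gaussian. As an application, the fluctuation cross section of a narrow resonance in fast collisions is evaluated in closed form.
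\end{abstract}

\maketitle

\section{INTRODUCTION}

The dipole response of a metal cluster is dominated by the surface plasmon \cite{deHeer}. This mode is not stationary. Its strength is shared among many complicated states, whose energies and couplings can only be described statistically. A passing charge therefore excites a spectrum with a smooth envelope and a random fine structure.

Hussein, Kharchenko, Canto and Donangelo \cite{HKCD} described such collisions with the exit doorway model of nuclear physics \cite{CRHP}. They took equally spaced background levels with equal couplings \cite{BM}, replaced the resulting strength by a Breit--Wigner distribution, and kept the ground state and the one-plasmon states. This gave a closed equation for the elastic amplitude. They left two questions for later work: the fluctuation contribution to the cross section, and the inclusion of multiplasmon states.

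Several related problems have been studied. Damped multiphonon excitation was treated in Refs.~\cite{Carlson,Baur} for a continuous background. The ``fluctuation'' term of Ref.~\cite{Carlson} describes absorption after a phonon has spread, and does not involve the level spacing. Gu and Weidenm\"uller \cite{GW} combined random-matrix backgrounds with second-order perturbation theory. They dropped the connected averages of retarded and advanced Green functions, after estimating the three-point ones by simulation. Fluctuations of the linear response were analyzed by Lacroix and Chomaz \cite{LC}. Kohler, Sommers and {\AA}berg \cite{KSA} found the exact two-point average which governs the free decay of a doorway with complex couplings. A collision treated to all orders, however, involves arbitrarily many Green functions, and the Coulomb tail extends it beyond the Heisenberg time. We know of no controlled calculation of the fluctuations in this situation.

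Here we give such a calculation for a plasmon ladder of any length. For the one-plasmon model of Ref.~\cite{HKCD}, the average excitation probability is ($\hbar=1$)
\begin{equation}
\E P_{\rm exc}=P^{\rm BW}_{\rm exc}-\frac{F\,\Gamma^{\downarrow2}s}{2\pi}\int_0^\infty\! dr\,
\Big|\sum_\mu\int\! dt\,d_\mu(t)\,d_\mu(-r-t)\Big|^2+O\!\left(s^{3/2}\ln\frac1s\right).
\label{main}
\end{equation}
Above, $s$ is the mean level spacing, $\Gd$ is the spreading width, and $d_\mu(t)$ are the doorway amplitudes of the Breit--Wigner calculation. The statistics of the background enter through the single number $F$, which is 2 for the Gaussian orthogonal ensemble (GOE) and 1 for the unitary one (GUE). The new term is the analogue of compound elastic scattering in the optical model \cite{FPW}. We also prove that $\E P_{\rm exc}\le P^{\rm BW}_{\rm exc}$ for every $s$. Finally, we obtain the corrections and the limiting distribution for the multiplasmon probabilities and the loss spectrum.

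Section II sets up the collision theory. Section III describes the background and the statistics of the doorway propagator. The two are combined in Section IV. Cross sections and multiplasmon probabilities are worked out in Section V, and Section VI contains our conclusions.

\section{SEMICLASSICAL COULOMB EXCITATION OF A PLASMON LADDER}

Let $h$ be the Hamiltonian of one plasmon together with its background. The three doorways $|d_\mu\rangle$, $\mu=0,\pm1$, have a common normalized strength distribution $S$, and their propagator is
\begin{equation}
\langle d_\mu|e^{-iht}|d_{\mu'}\rangle=\delta_{\mu\mu'}C(t),\qquad C(t)=\int S(d\varepsilon)\,e^{-i\varepsilon t}.
\end{equation}
We treat the excitations as bosons, with number operator $N$, and denote by $H_B$ the second-quantized form of $h$. If $c^\dagger_\mu$ creates $|d_\mu\rangle$, the Hamiltonian is
\begin{equation}
H(t)=H_0+\sum_\mu\left[V_\mu(t)\,c_\mu^\dagger\, g(N)+{\rm h.c.}\right],\qquad H_0=H_B+U(N).
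\label{H}
\end{equation}
The anharmonic shifts $U(n)$ and the factors $g(n)$ are arbitrary, apart from $U(0)=U(1)=0$, $g(0)=1$ and $|g|\le1$. The model of Ref.~\cite{HKCD} has $g(n)=0$ for $n\ge1$. The harmonic plasmon has $g=1$ and $U=0$.

The column vector $V=(V_\mu)$ has length $\lambda/R^2(t)$. Here $R(t)$ is the distance to the projectile of charge $Ze$, and $\lambda=|Z|eD$, with $D$ the dipole matrix element. For the moment we only need
\begin{equation}
|V(t)|\le\frac{\chi}{\pi}\,\frac{\tau}{\tau^2+t^2},\qquad\text{whence}\qquad
W(t)\equiv\int dt'\,|V(t'+t)||V(t')|\le\frac{\chi^2}{\pi}\,\frac{2\tau}{4\tau^2+t^2}.
\label{W}
\end{equation}
Thus $\tau$ is the collision time and $\chi$ is the strength of the interaction, which need not be small.

Let $|\Psi\rangle$ be the final state in the interaction picture, the initial one being the ground state $|0\rangle$. By $A$ we denote either of the quantities
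\begin{equation}
a_0=\langle0|\Psi\rangle,\qquad \langle\Psi|\,\mathcal O(N)\,e^{-iuH_0}|\Psi\rangle\quad(|\mathcal O|\le1),
\label{obs}
\end{equation}
with the convention $u=0$ for the first. At $u=0$ the second one includes the probability $P_n$ of $n$ excitations. Its integral against $e^{i\varepsilon u-\eta|u|}du/2\pi$ gives the loss spectrum with resolution $\eta$.

We now examine how $A$ depends on $C$. It is convenient to record $N$ in an auxiliary counter with states $|n\rangle$. The interaction then reads $H_I=L(t)\,c^\dagger[\beta(t)]+{\rm h.c.}$, where $c^\dagger[\beta]$ creates the state $\beta$ and
\begin{equation}
L(t)=\sum_n g(n)\,e^{i[U(n+1)-U(n)]t}\,|n+1\rangle\langle n|,\qquad
\beta(t)=e^{iht}\sum_\mu V_\mu(t)|d_\mu\rangle .
\end{equation}
The operator $L$ has norm at most one and commutes with the boson operators.

Both quantities (\ref{obs}) are ground-state expectation values of an exponential ordered along a contour. For $a_0$ the contour is the time axis, and $\mathcal O=1$. In the other case it has a return branch, on which $\beta$ is replaced by $-e^{iuh}\beta$. The operator $\mathcal O$, into which we absorb $e^{-iuU}$, acts on the counter at the turning point. For contour points $x>x'$ let $Q(x,x')=\langle\beta(x)|\beta(x')\rangle$. Wick's theorem gives
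\begin{equation}
A=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{x_j>x_j'}\prod_{j=1}^n dx_j\,dx_j'\,Q(x_j,x_j')\;
\langle0|\,T\,\mathcal O\prod_{j=1}^nL^\dagger(x_j)L(x_j')\,|0\rangle ,
\label{series}
\end{equation}
where $T$ orders along the contour. The last factor has modulus at most one, so $A$ is an entire function of the integrable kernel $Q$.

Differentiating $k$ times with respect to $Q$ and resumming the series, we find the derivative
\begin{equation}
(-1)^k\,\langle0|\,T\,\mathcal O\prod_{j=1}^kL^\dagger(x_j)L(x_j')\;e^{-i\int dx\,H_I(x)}\,|0\rangle .
\label{deriv}
\end{equation}
This is a matrix element of a product of unitary operators and contractions. Its modulus is therefore at most one, for any positive strength distribution.

Let $\bar S$ be a second distribution, with propagator $\bar C$, and put $\delta C=C-\bar C$. All distributions on the segment between $\bar S$ and $S$ are positive, so Taylor's formula yields
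\begin{equation}
\Big|A-\bar A-\sum_{j=1}^{k-1}\frac1{j!}\int A_j(t_1,\dots,t_j)\prod_{i=1}^j\delta C(t_i)\,dt_i\Big|\le\frac{\mathcal D^k}{k!},
\qquad \mathcal D=\int dt\,W_u(t)\,|\delta C(t)|.
\label{taylor}
\end{equation}
The symmetric kernels $A_j$ are obtained from Eq.~(\ref{deriv}), evaluated for $\bar S$, by multiplying by the factors $\pm V^\dagger V$ contained in $Q$ and integrating at fixed arguments of $C$. They satisfy
\begin{equation}
|A_j(t_1,\dots,t_j)|\le\prod_iW_u(t_i),\qquad W_u(t)=W(t)+W(t-u).
\label{kernels}
\end{equation}
The two terms of $W_u$ come from pairs on the same branch and on different branches. Continuity estimates of this kind are familiar for open systems \cite{open}, and Eq.~(\ref{taylor}) serves here only as a tool.

\section{DOORWAY STATE IN A FLUCTUATING BACKGROUND}

The doorway, of energy $\varepsilon_d>0$, is coupled to levels $\Lambda_m$ with matrix elements $\Delta_m$, and to open channels with escape width $\Gu$. Its Green function is
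\begin{equation}
G(z)=\int\frac{S(d\varepsilon)}{z-\varepsilon}=\frac1{z-\varepsilon_d-\Sigma(z)},\qquad
\Sigma(z)=\lim_{\Omega\to\infty}\int_{-\Omega}^{\Omega}\frac{\nu(d\Lambda)}{z-\Lambda},
\label{G}
\end{equation}
where ${\rm Im}\,z>0$ and
\begin{equation}
\nu(d\Lambda)=\Big[\sum_m|\Delta_m|^2\delta(\Lambda-\Lambda_m)+\frac{\Gu(\Lambda)}{2\pi}\Big]d\Lambda,\qquad
|\Delta_m|^2=\frac{s}{2\pi}\,\Gd(\Lambda_m)\,q_m .
\end{equation}
The $q_m\ge0$ are identically distributed, and independent of each other and of the levels. They have mean 1, variance $\kappa$ and a finite fourth moment. The points $\Lambda_m/s$ form a fixed translation-invariant process of unit density, with two properties:
\begin{itemize}
\item[(a)] The number $n(\ell)$ of points in an interval of length $\ell$ obeys $\|n(\ell)-\ell\|_4\le c\,(1+\ell)^{1/2}$.
\item[(b)] The spectral form factor $\mathcal K(k)$ is bounded, and $|\mathcal K(k)-\mathcal K(0)|\le c|k|$.
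\end{itemize}
We write $\E$ for the ensemble average and $\|X\|_p=(\E|X|^p)^{1/p}$.

Poisson levels satisfy both conditions, with $\mathcal K=1$. For the GOE and GUE one has $\mathcal K\le\min(2|k|,1)$ \cite{Mehta}. In the GUE, $n(\ell)$ is a sum of independent Bernoulli variables \cite{HKPV}, which gives (a). Alternate levels of two superposed independent GOE spectra form a GUE spectrum \cite{Mehta}, so Jensen's inequality gives (a) for the GOE too. We define
\begin{equation}
F=\kappa+\mathcal K(0).
\end{equation}
Thus $F=2$ for the GOE with real Gaussian couplings, $F=1$ for the GUE with complex ones, and $F=1+\kappa$ for Poisson levels. Equally spaced levels with a random origin satisfy (a), which is all that the exact results (\ref{fact}), (\ref{exact}) and (\ref{upper}) require.

A bar will mark quantities calculated with the smooth background $\bar\nu=\E\nu$, of density $\Gamma/2\pi$, where $\Gamma=\Gd+\Gu$. We consider two cases. In a \emph{uniform} background, as in Ref.~\cite{HKCD}, the widths are constant and
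\begin{equation}
\bar\Sigma=-i\Gamma/2,\qquad \bar C(t)=e^{-iz_dt}\quad(t\ge0),\qquad z_d=\varepsilon_d-i\Gamma/2 .
\end{equation}
In a \emph{bounded} background the widths are functions of bounded variation which vanish outside a finite band, so that a threshold is allowed. We then assume that the lifetime $T_d=\int_0^\infty|\bar C|dt$ is finite.

Let $\Gamma_*$ be the supremum of $\Gd$ plus its total variation. The constants implied by $\lesssim$ depend only on those in (a) and (b), on $\E q_m^4$, and on an upper bound for $\Gamma_*T_d$. In the uniform case $\Gamma_*T_d\le2$, so they do not depend on the widths.

We first control $\delta\nu=\nu-\bar\nu$. For an interval $I$ of length $\ell s$,
\begin{equation}
\frac{2\pi}{s}\,\delta\nu(I)=\sum_{\Lambda_m\in I}\Gd(\Lambda_m)(q_m-1)+\Big[\sum_{\Lambda_m\in I}\Gd(\Lambda_m)-\frac1s\int_I\Gd d\Lambda\Big].
\label{split}
\end{equation}
At fixed levels, the fourth moment of the first term is $\lesssim\Gamma_*^4n(\ell)^2$. The second term is estimated by partial integration and (a). Hence
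\begin{equation}
\|\delta\nu(I)\|_4\lesssim\Gamma_*\sqrt{s(s+|I|)} .
\label{moment}
\end{equation}

Let $X(\Lambda)$ be the primitive of $\delta\nu$ with $X(0)=0$. By Eq.~(\ref{moment}), the probability that $|X(\pm ns)|>n^{4/5}$ is $O(n^{-6/5})$. The Borel--Cantelli lemma and the positivity of $\nu$ then give $X(\Lambda)=O(|\Lambda|^{4/5})$ at infinity, with probability one. The limit in Eq.~(\ref{G}) therefore exists, and for $z=E+i\eta$
\begin{equation}
\delta\Sigma(z)\equiv\Sigma-\bar\Sigma=-\int d\Lambda\,\frac{X(\Lambda)-X(E)}{(z-\Lambda)^2}
=O\!\left(\frac{(1+|z|)^{4/5}}{\eta}\right).
\label{dSigma}
\end{equation}
In particular $i\eta\,G(i\eta)\to1$ as $\eta\to\infty$, so Eq.~(\ref{G}) does define a normalized $S$. Inserting Eq.~(\ref{moment}) in the integral, we also get
\begin{equation}
\|\delta\Sigma(E+i\eta)\|_4\lesssim\Gamma_*\sqrt{s/\eta}\qquad(\eta\ge s).
\label{Sigma4}
\end{equation}

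For a uniform background, products of retarded propagators can be averaged exactly. We use the analyticity argument of statistical scattering theory \cite{MPS,AizW}. Fix $z_1,\dots,z_n$ in the upper half plane and consider
\begin{equation}
\E\prod_{j=1}^n\frac1{z_j-\varepsilon_d-\Sigma(z_j+w)},\qquad {\rm Im}\,w>-\min_j{\rm Im}\,z_j .
\end{equation}
Since ${\rm Im}\,\Sigma\le0$, the $j$th factor is bounded by $1/{\rm Im}\,z_j$, and the average is analytic in $w$. By translation invariance it is constant for real $w$, hence for all $w$. Letting $w\to i\infty$ and using Eq.~(\ref{dSigma}), we find $\E\prod G(z_j)=\prod\bar G(z_j)$. Now $G(z)=-i\int_0^\infty e^{izt}C(t)dt$, so uniqueness of the Laplace transform gives
\begin{equation}
\E\prod_{j=1}^nC(t_j)=\prod_{j=1}^ne^{-iz_dt_j}\qquad(t_j\ge0).
\label{fact}
\end{equation}

Products containing both $C$ and $C^*$ do not factorize. To treat them we linearize $G=\bar G/(1-x)$ in $x=\bar G\,\delta\Sigma$. For $t\ge0$ the linear part of $\delta C$ is
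\begin{equation}
C_1(t)=\frac{i}{2\pi}\int_{{\rm Im}\,z=\eta}dz\;e^{-izt}\,\bar G^2\,\delta\Sigma,\qquad C_1(-t)=C_1(t)^* .
\label{C1}
\end{equation}
The function $\bar G^2\delta\Sigma$ is analytic and $O(|z|^{-6/5})$ for ${\rm Im}\,z\ge\eta$. The integral is thus independent of $\eta$, and it vanishes if evaluated at $t\le0$.

The difficulty is that $1-x$ can be small. We avoid it by combining the positivity of the strength with its sum rule, as in Scheff\'e's lemma. On the line $z=E+i\eta$ define
\begin{equation}
\rho=-\frac1\pi{\rm Im}\,G,\qquad\bar\rho=-\frac1\pi{\rm Im}\,\bar G,\qquad\rho_1=-\frac1\pi{\rm Im}\,(\bar Gx).
\end{equation}
Their Fourier transforms in $E$ are $e^{-\eta|t|}$ times $C$, $\bar C$ and $C_1$, so their integrals are $1$, $1$ and $0$. Moreover,
\begin{equation}
\pi(\rho-\bar\rho)\ge-2|\bar G||x|,\qquad \pi(\rho-\bar\rho-\rho_1)\ge-4|\bar G||x|^2 .
\end{equation}
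The first inequality follows from $G-\bar G=\bar Gx/(1-x)$ if $|x|\le1/2$, and from $\rho\ge0$ otherwise. The second follows from $G-\bar G-\bar Gx=\bar Gx^2/(1-x)$ if $|x|\le3/4$, and otherwise from $\rho\ge0$ and $1+|x|\le4|x|^2$.

If a function has zero integral, the integral of its modulus is twice that of its negative part. For almost every background and all $\eta>0$ we conclude that
\begin{equation}
|\delta C(t)|\le\frac4\pi e^{\eta|t|}\!\int dE\,|\bar G|^2|\delta\Sigma|,\qquad
|\delta C(t)-C_1(t)|\le\frac8\pi e^{\eta|t|}\!\int dE\,|\bar G|^3|\delta\Sigma|^2 .
\label{path}
\end{equation}
No small denominator remains.

We next find the statistics of $C_1$. Write $\delta\nu(\varphi)=\int\varphi\,d\delta\nu$. The two terms in a decomposition such as (\ref{split}) are uncorrelated, and the definition of the form factor gives
\begin{equation}
\E|\delta\nu(\varphi)|^2=\frac{s}{(2\pi)^3}\int dr\left[\kappa+\mathcal K\!\left(\frac{sr}{2\pi}\right)\right]
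\Big|\int d\Lambda\,\Gd(\Lambda)\varphi(\Lambda)e^{i\Lambda r}\Big|^2 .
\label{cov}
\end{equation}
Since $\mathcal K$ is bounded, $\delta\nu(\varphi)$ extends by continuity to square-integrable $\varphi$. Insert $\delta\Sigma(z)=\delta\nu\big((z-\Lambda)^{-1}\big)$ in Eq.~(\ref{C1}). The $z$ integral converges absolutely in $L^2(d\Lambda)$, and for $t\ge0$ we obtain
\begin{equation}
C_1(t)=\delta\nu(\psi_t),\qquad\psi_t(\Lambda)=-\int_0^tdr\,B(t-r)e^{-i\Lambda r},\qquad
B(t)=\int_0^tdy\,\bar C(t-y)\bar C(y).
\label{psi}
\end{equation}
We set $\psi_{-t}=\psi_t^*$.

The finite lifetime implies $|B|\le T_d$, $|\bar G|\le T_d$ and $\int|\bar G|^2dE\le2\pi T_d$. Equation (\ref{cov}) then bounds $C_1$ at all times. For $s|t|\le1$ we use Eqs.~(\ref{path}) and (\ref{Sigma4}) with $\eta=1/|t|$, and for $s|t|>1$ we use $|\delta C|\le2$. With $\omega(y)=\min(y,\sqrt y)$, the result for all $t$ is
\begin{equation}
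\|\delta C(t)\|_4+\|C_1(t)\|_2\lesssim\sqrt{s|t|},\qquad\|\delta C(t)-C_1(t)\|_2\lesssim\omega(s|t|).
\label{Cbounds}
\end{equation}

\section{FLUCTUATION CONTRIBUTION TO THE EXCITATION PROBABILITIES}

We begin with the exact results for a uniform background. The series (\ref{series}) for $a_0$ contains $C(t)$ only at positive times. Its $n$th term is bounded by $(\chi^2/2)^n/n!$, so it may be raised to any power and averaged term by term. Equation (\ref{fact}) gives
\begin{equation}
\E\,a_0^{\,k}=\bar a_0^{\,k},\qquad k=1,2,\dots
\label{exact}
\end{equation}
For the total excitation probability $P_{\rm exc}=1-|a_0|^2$ it follows that
\begin{equation}
\E P_{\rm exc}=1-|\bar a_0|^2-P_{\rm fl},\qquad P_{\rm fl}=\E|a_0-\bar a_0|^2\ge0 .
\label{upper}
\end{equation}
The Breit--Wigner amplitude is thus the exact average amplitude, and the Breit--Wigner probability is an upper bound on the average probability. This holds for every charge, ladder and level spacing, even when $s$ exceeds the width.

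We now turn to the fluctuations, for either type of background. The small parameter is
\begin{equation}
\zeta=s(\tau+|u|),\qquad\text{and we write}\qquad\mathcal L=\ln(2+1/\zeta).
\end{equation}
Use Eq.~(\ref{W}), split the time integral at $|t|=1/s$, and note that $\sqrt y$ and $\omega(y)$ are subadditive. This gives
\begin{equation}
\int dt\,W_u(t)\sqrt{s|t|}\lesssim\chi^2\zeta^{1/2},\qquad
\int dt\,W_u(t)\,\omega(s|t|)\lesssim\chi^2\zeta\mathcal L .
\label{ints}
\end{equation}
The logarithm comes from the Coulomb tail. By Eq.~(\ref{Cbounds}) and Minkowski's inequality, $\|\mathcal D\|_4\lesssim\chi^2\zeta^{1/2}$. Equation (\ref{taylor}) with $k=1$ and $k=2$ now yields
\begin{equation}
\|A-\bar A\|_4\lesssim\chi^2\zeta^{1/2},\qquad
\|A-\bar A-\delta\nu(\varphi_A)\|_2\lesssim\chi^2\zeta(\mathcal L+\chi^2),
\label{linear}
\end{equation}
where $\varphi_A=\int dt\,A_1(t)\psi_t$ is square integrable and independent of $s$.

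It remains to find the limit of $s^{-1/2}\delta\nu(\varphi)$ for real $\varphi$. By Eq.~(\ref{cov}) it suffices to treat the case in which $f=\Gd\varphi/2\pi$ is bounded with compact support. If $\mathcal K(0)=0$, the contribution of the level positions tends to zero in mean square, and we are left with $\sqrt s\sum_mf(\Lambda_m)(q_m-1)$. At fixed levels this is a sum of independent terms with uniformly small coefficients. Its variance $\kappa s\sum_m f(\Lambda_m)^2$ tends to $\kappa\int f^2$ in probability, so Lindeberg's theorem applies. For Poisson levels, the logarithm of the characteristic function is
\[
\frac1s\int d\Lambda\;\E\left[e^{ik\sqrt s\,qf}-1-ik\sqrt s\,qf\right]\longrightarrow-\frac{k^2}2(1+\kappa)\int f^2d\Lambda .
\]

In both cases, the real and imaginary parts of any finite set of quantities $s^{-1/2}(A-\bar A)$ become jointly Gaussian as $s\to0$, with zero mean. For real quantities their covariance is
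\begin{equation}
\lim_{s\to0}\frac{{\rm Cov}(A,A')}{s}=\frac{F}{4\pi^2}\int d\Lambda\;\Gd(\Lambda)^2\,\varphi_A(\Lambda)\,\varphi_{A'}(\Lambda).
\label{clt}
\end{equation}
Equation (\ref{linear}) also shows that $\E A-\bar A=O(s\ln(1/s))$.

From here on the background is uniform, and we can calculate the shift of the average. We have $B(t)=te^{-iz_dt}$. For $t,t'>0$, Eqs.~(\ref{cov}) and (\ref{psi}) give $\E\,C_1(t)C_1(t')=0$ and
\begin{equation}
\E\,C_1(t)C_1(t')^*=\frac{\Gamma^{\downarrow2}s}{2\pi}\int_0^{t_<}dr\left[\kappa+\mathcal K\!\left(\frac{sr}{2\pi}\right)\right]B(t-r)B(t'-r)^*,
\label{C1cov}
\end{equation}
where $t_<=\min(t,t')$.

We average Eq.~(\ref{taylor}) with $k=3$. The linear term vanishes exactly, by Eq.~(\ref{fact}), and the remainder is $\lesssim\chi^6\zeta^{3/2}$. In the quadratic term we replace $\delta C$ by $C_1$. By Schwarz's inequality and Eqs.~(\ref{kernels}), (\ref{Cbounds}) and (\ref{ints}), this costs $\lesssim\chi^4\zeta^{3/2}\mathcal L$. Finally we replace the bracket in Eq.~(\ref{C1cov}) by $F$. Since $\Gd|B|\le2$, condition (b) bounds the change in the covariance by a constant times $st_<\min(1,st_<)\le\omega(st)\sqrt{st'}$. This again costs $\lesssim\chi^4\zeta^{3/2}\mathcal L$. We arrive at
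\begin{align}
\E A&=\bar A+\frac{F\,\Gamma^{\downarrow2}s}{2\pi}\int_0^\infty\!dr\int_0^\infty\!dy\int_0^\infty\!dy'\,
A_2(r+y,-r-y')\,B(y)B(y')^*+\mathcal R,\label{mean}\\
|\mathcal R|&\lesssim\chi^4\,\zeta^{3/2}\,(\mathcal L+\chi^2).\label{rem}
\end{align}
This is the fluctuation contribution to all the probabilities $P_n$ and to the loss spectrum. The explicit term is $\lesssim\chi^4\zeta$. The constant in Eq.~(\ref{rem}) is independent of the charge, the widths, $\varepsilon_d$, $g$ and $U$.

For $P_{\rm fl}$ there is a simpler form. Take $A=a_0$, whose kernel $A_1$ vanishes at negative times. Then
\begin{equation}
\varphi_{a_0}(\Lambda)=\int_0^\infty dr\,e^{-i\Lambda r}Y(r),\qquad Y(r)=-\int_0^\infty dy\,B(y)A_1(r+y).
\label{Y}
\end{equation}
Equations (\ref{linear}) and (\ref{cov}), with the same replacement of $\mathcal K$, give
\begin{equation}
P_{\rm fl}=\frac{F\,\Gamma^{\downarrow2}s}{2\pi}\int_0^\infty dr\,|Y(r)|^2+\mathcal R',
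\label{Pfl}
\end{equation}
where $\mathcal R'$ also obeys the bound (\ref{rem}). Furthermore, Eq.~(\ref{exact}) implies $\E(a_0-\bar a_0)^2=0$. Expanding $|a_0|^2$ about $\bar a_0$ and using Eq.~(\ref{linear}), we find a relation between the variance and the shift which contains no statistical parameter,
\begin{equation}
{\rm Var}\,P_{\rm exc}=2|\bar a_0|^2P_{\rm fl}+O(s^{3/2}).
\end{equation}

Let us specialize to the model of Ref.~\cite{HKCD}. Its Breit--Wigner equations can be written as
\begin{equation}
i\dot a=\sum_\mu V_\mu^*d_\mu,\qquad i\dot d_\mu=z_d\,d_\mu+V_\mu a,
\label{ode}
\end{equation}
with $a(-\infty)=1$, $d_\mu(-\infty)=0$ and $\bar a_0=a(\infty)$. We take the quantization axis normal to the orbit and measure the time and the azimuth $\phi$ from the point of closest approach. Then $V_0=0$ and $V_\pm=\lambda e^{\mp i\phi}/(\sqrt2R^2)$, so that $V_\mu(-t)=V_\mu(t)^*$. The matrix of the system (\ref{ode}) at time $-t$ is thus the transpose of the one at time $t$. Hence the amplitude to go from the ground state at time $t$ to the ground state at $+\infty$ is $a(-t)$.

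In Eq.~(\ref{deriv}) with $k=1$, the state between the two insertions has counter 1 and no bosons. It does not evolve, because $g(1)=0$. Therefore, for $t>0$,
\begin{equation}
A_1(t)=-\sum_\mu\int dt'\,a(-t'-t)\,V_\mu(-t'-t)\,V_\mu(t')\,a(t').
\end{equation}
We insert this in Eq.~(\ref{Y}), write $B$ as the convolution in Eq.~(\ref{psi}), and use $d_\mu(t)=-i\int_0^\infty dy\,\bar C(y)V_\mu(t-y)a(t-y)$. The result is
\begin{equation}
Y(r)=-\sum_\mu\int dt\;d_\mu(t)\,d_\mu(-r-t),
\end{equation}
which, with Eqs.~(\ref{upper}) and (\ref{Pfl}), proves Eq.~(\ref{main}). The function $Y(r)$ describes a plasmon which is created, spreads into the background, reappears after a delay $r$, and is returned to the field. It requires no dynamical calculation beyond Eq.~(\ref{ode}).

Two variants of the background deserve mention. If each level has its own escape width $\gamma$, then $\nu$ is folded with a Lorentzian. This preserves Eq.~(\ref{moment}) and translation invariance, and inserts $e^{-\gamma|r|}$ in Eq.~(\ref{cov}). The same factor then appears in Eqs.~(\ref{main}), (\ref{mean}) and (\ref{Pfl}).

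If instead the spacings and couplings are all equal, $\Sigma$ is a cotangent plus a constant, and $\delta\Sigma=O(e^{-2\pi\eta/s})$ at large $\eta$. Equation (\ref{path}) then reproduces the known fact that $\delta C(t)=0$ for $|t|<2\pi/s$. Equation (\ref{taylor}) gives $P_{\rm fl}=O(s^2)$, so that background misses the leading fluctuation contribution altogether.

\section{APPLICATIONS}

Cross sections are obtained by integrating with $2\pi b\,db$ over impact parameters $b\ge b_{\min}>0$. We show below that Eq.~(\ref{W}) holds with $\chi\propto1/b$ and $\tau=b/v$, where $v$ is the projectile velocity.

The Breit--Wigner strength is at most $2/(\pi\Gamma)$. Hence $1-|\bar a_0|^2\le(4/\Gamma)\int|V|^2dt+O(\chi^4)=O(b^{-3})$, and $\bar\sigma$ is finite. The explicit term and the remainder in Eq.~(\ref{mean}) are bounded by multiples of $sb^{-3}$ and $s^{3/2}b^{-5/2}\mathcal L$. Both are integrable, so the expansion carries over to the partial cross sections. For the total one,
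\begin{equation}
\E\sigma=\bar\sigma-\sigma_{\rm fl},\qquad
\sigma_{\rm fl}=F\,\Gamma^{\downarrow2}s\int_{b_{\min}}^\infty b\,db\int_0^\infty dr\,|Y(r)|^2+O\!\left(s^{3/2}\ln\frac1s\right).
\label{sigma}
\end{equation}

\subsection{Neutral clusters}

On a straight line, Eq.~(\ref{W}) is an equality, with $\chi=\pi\lambda/(bv)$. We evaluate Eq.~(\ref{sigma}) at high velocity. The standard Fourier transform of the dipole field \cite{AW} gives
\begin{equation}
J(t)\equiv\int dt'\,V^\dagger(t'+t)V(t')=\frac{4\lambda^2}{b^2v^2\tau}\,j(t/\tau),\qquad
j(y)=\frac1\pi\int_0^\infty d\xi\,\xi^2\left[K_0^2(\xi)+K_1^2(\xi)\right]\cos\xi y,
\end{equation}
where $K_0$ and $K_1$ are modified Bessel functions.

The bound on Eq.~(\ref{deriv}) with $k=2$, applied between the distributions $0$ and $\bar S$, gives $|A_1+J|\le\chi^2W/2$ for $t>0$ and any ladder. By Eq.~(\ref{W}), replacing $A_1$ by $-J$ changes $Y$ by a function whose norm in $L^2(dr)$ is $\lesssim\chi^4\tau\int_0^\infty y^{-1/2}e^{-\Gamma y/2}dy$. The square of this norm, integrated with $b\,db$, is $O(v^{-10})$. The double integral in Eq.~(\ref{sigma}) is therefore asymptotic to
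\begin{equation}
\frac{16\lambda^4}{v^6}\int_0^\infty d\tau\,\mathcal I(z_d\tau),\qquad
\mathcal I(\xi)=\int_0^\infty dr\,\Big|\int_0^\infty dy\;y\,j(r+y)\,e^{-i\xi y}\Big|^2 .
\label{I}
\end{equation}
On the real axis $\mathcal I$ is even, and Plancherel's theorem gives
\begin{equation}
\int_0^\infty d\xi\,\mathcal I(\xi)=\pi\int_0^\infty\!dr\int_0^\infty\!dy\;y^2j(r+y)^2=\frac\pi3\int_0^\infty dy\;y^3j(y)^2 .
\label{I2}
\end{equation}

To evaluate the last integral we use \cite{GR}
\[
\int_0^\infty d\xi\,\xi^{p-1}K_n^2(\xi)=\frac{2^{p-3}}{\Gamma(p)}\,
\Gamma^2\!\left(\frac p2\right)\Gamma\!\left(\frac p2+n\right)\Gamma\!\left(\frac p2-n\right),\qquad{\rm Re}\,p>2n,
\]
where $\Gamma(\cdot)$ is Euler's function. For $0<{\rm Re}\,p<1$, the Mellin transform of $j$ is then
\begin{equation}
\hat\jmath(p)=\int_0^\infty dy\,y^{p-1}j(y)=\frac{2^{1-p}\,\Gamma(p)\cos(\pi p/2)}{\pi\,(1-p)\,\Gamma(2-p)}\;
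\Gamma^4\!\left(\frac{3-p}2\right).
\end{equation}
This expression is analytic for $0<{\rm Re}\,p<3$ and decays exponentially along vertical lines. The inversion contour can thus be moved to ${\rm Re}\,p=2$, where $|\hat\jmath(2+ik)|=\pi|k|/[2\cosh(\pi k/2)]$. Parseval's formula yields
\begin{equation}
\int_0^\infty dy\;y^3j(y)^2=\frac\pi8\int_{-\infty}^\infty\frac{k^2\,dk}{\cosh^2(\pi k/2)}=\frac16 ,
\end{equation}
and the integral (\ref{I2}) equals $\pi/18$.

It remains to pass from complex to real $z_d$. Put $z_d=|z_d|e^{-i\theta}$ and apply Parseval's formula for the Mellin transform in $\tau$, on the line $1/2+ik$. The integral in Eq.~(\ref{I}) then depends on $z_d$ only through a factor $|z_d|^{-1}e^{(\pi-2\theta)k}$ in a nonnegative integrand. The exponential is bounded by the sum of its values at $\theta=0$ and $\theta=\pi$, where the integral is finite. By dominated convergence the integral is continuous at $\theta=0$. We obtain
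\begin{equation}
\sigma_{\rm fl}\simeq\frac{8\pi}{9}\,F\;\frac{\Gamma^{\downarrow2}\,s\,(ZeD)^4}{\varepsilon_d\,v^6}.
\label{law}
\end{equation}
The ratio of the two sides tends to one when $s\to0$, $v\to\infty$ and $\Gamma/\varepsilon_d\to0$, in this order. The result is independent of $b_{\min}$ and of the anharmonicity. It also shows that the order $s$ in Eq.~(\ref{mean}) is attained.

For the Na$_8$ parameters of Ref.~\cite{HKCD}, in atomic units, $\varepsilon_d=0.093$, $\Gamma=0.1\,\varepsilon_d$ and $D^2\approx30$. With $F=2$ and $\Gd=\Gamma$, Eq.~(\ref{law}) gives $\sigma_{\rm fl}/s\approx0.01$ for 100 eV electrons and $0.07$ for 100 keV protons. These are only orders of magnitude, since $\chi\approx1$ at $b_{\min}$. They indicate that the correction is negligible in those two collisions, where $\bar\sigma$ is of order $10^2$. It grows as $Z^4/v^6$ for slower or more highly charged projectiles.

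\subsection{Charged clusters}

Let $a_c>0$ be the modulus of the Coulomb length and $\epsilon=(1+b^2/a_c^2)^{1/2}$ the eccentricity. The Rutherford orbit is \cite{AW}
\begin{equation}
R=a_c(\epsilon\cosh w\pm1),\qquad vt=a_c(\epsilon\sinh w\pm w),
\end{equation}
with the upper sign for repulsion. In that case $R\ge a_c\epsilon\cosh w$ and $|vt|\le2a_c\epsilon|\sinh w|$. For attraction, $R\ge a_c(\epsilon-1)\cosh w$ and $|vt|\le a_c\epsilon|\sinh w|$. Since $a_c\epsilon\ge b$,
\begin{equation}
R^2\ge c_\pm(b^2+v^2t^2),\qquad c_+=\frac14,\qquad c_-=\Big[1-\frac1{\epsilon(b_{\min})}\Big]^2 .
\end{equation}
Equation (\ref{W}) thus holds with $\chi=\pi\lambda/(c_\pm bv)$. The orbit is symmetric about the point of closest approach, so Eqs.~(\ref{main}), (\ref{mean}) and (\ref{sigma}) apply to ionized clusters as they stand.

\subsection{Multiplasmon probabilities}

For the harmonic plasmon, Eq.~(\ref{mean}) takes an elementary form. The final state is coherent, so $P_n=e^{-m}m^n/n!$, with $m=2\,{\rm Re}\int_0^\infty J(t)C(t)dt$. Here $J$ is the autocorrelation of $V$ on the given orbit. Equation (\ref{fact}) gives $\E m=\bar m$ exactly, and Eq.~(\ref{Cbounds}) gives $\E|m-\bar m|^3=O(s^{3/2})$. We expand $P_n$ to second order in $m-\bar m$ and eliminate the variance by means of the case $n=0$:
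\begin{equation}
\E P_n=e^{-\bar m}\frac{\bar m^n}{n!}+P_{\rm fl}\,\frac{\bar m^{\,n-2}}{n!}\left[(n-\bar m)^2-n\right]+O(s^{3/2}).
\end{equation}
The fine structure leaves the mean number of plasmons unchanged and moves probability from the center of the Poisson distribution to its wings.

\section{CONCLUSIONS}

We have extended the doorway theory of plasmon excitation to fluctuating backgrounds and to multiplasmon states, without expanding in the projectile charge. For a uniform background, the Breit--Wigner equations give the average elastic amplitude exactly and bound the average cross section from above. The fluctuation contribution is given by Eqs.~(\ref{mean}) and (\ref{Pfl}). For the excitation probabilities, the expansion parameter is the ratio of the collision time to the Heisenberg time, and no condition on $s/\Gamma$ is needed.

These results are established for the Hamiltonian (\ref{H}), which assumes a classical orbit, dipole coupling, a cluster initially in its ground state, and anharmonicities that depend only on $N$. The uniform background, like that of Ref.~\cite{HKCD}, extends below the ground state, and the coefficient in Eq.~(\ref{law}) refers to that model. For a background with a threshold we have proved the Gaussian law, the covariance (\ref{clt}) and a bound $O(s\ln(1/s))$ on the shift of the average. The leading coefficient of that shift, and the size of $P_{\rm fl}$ when $s\tau$ is of order one, remain to be determined.

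\end{document}
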